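# Lee–Yang phenomena in edge-coloured graph counting: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wiesmann's theorem that the zeros of a polynomial enumerating edge-coloured regular graphs accumulate along anti-Stokes curves. It rests on a gradient flow, Laplace's method and Harnack's theorem, and needs neither twisted homology nor the Stokes phenomenon. Two examples show that the printed statement must be amended, at infinity and at triple points. We prove the amended statement, and add a version without assumptions on the critical points.

## 1 Introduction

Fix integers $d\ge2$ and $k\ge3$ and a polynomial
$$V(\mathbf x,\lambda)=\sum_{|\mathbf w|=k}\Lambda_{\mathbf w}(\lambda)\frac{\mathbf x^{\mathbf w}}{\mathbf w!}\in\mathbb C[\lambda][x_1,\dots,x_d].$$
Our subject is the polynomial
$$A_n^V(\lambda)=\sum_G\frac1{|\mathrm{Aut}(G)|}\prod_{v\in V_G}\Lambda_{\deg(v)}(\lambda).$$
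The sum runs over isomorphism classes of $k$-regular graphs of Euler characteristic $-n$ whose edges carry one of $d$ colours. The vector $\deg(v)$ counts the half-edges of each colour at $v$. For suitable $V$ this is an averaged Ising partition function [Wie26, BRW26]. Wiesmann [Wie26] described its zeros as follows.

**Main Theorem (informal).** *For non-degenerate $V$, the zeros of $A_n^V$ converge to the union of a finite set and finitely many arcs. Each arc is part of an anti-Stokes curve $|V(\sigma,\lambda)|=|V(\sigma',\lambda)|$, where $\sigma,\sigma'$ are critical points of $V$ on the complex sphere $\mathbb S=\{x_1^2+\dots+x_d^2=1\}\subset\mathbb C^d$.*

The study of partition function zeros goes back to Lee and Yang [LY52], and their link with anti-Stokes curves appears in [IPZ83]. For sums $\sum_j\alpha_j\beta_j^n$ the limit set was found by Beraha, Kahane and Weiss [BKW78] and by Sokal [Sok04]. The asymptotics of $A_n^V$ for real weights are treated in [BMW26].

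The proof in [Wie26] starts from an integral of $V^N$ over the real sphere. Following Matsubara-Heo [Mat23], it builds a basis of Lefschetz thimbles in twisted homology, using a Morse–Smale perturbation, a real oriented blowup and a vanishing theorem. It then adapts Sokal's theorem to coefficients that jump along Stokes curves. Three observations remove all of this.

1. The exponent $N$ is an integer. Ordinary homology therefore suffices, and the thimbles can be cut off where $|V|$ is small.
2. After the gradient flow is tilted by a generic phase, no trajectory joins two critical points, even if their values coincide.
3. A compact contour chosen for one parameter serves for all nearby parameters, so no coefficient jumps.

The ingredients are classical. Tilted thimbles and their duals are those of Pham [Pha83]; see also [Wit11]. Discarding a low sublevel set is standard in analytic combinatorics [BMP22]. Our non-vanishing argument is in the spirit of [DvdK98], and Lemma 4.4 is Sokal's normal families argument.

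The precise statement [Wie26, Theorem 4.1] is false as printed, so we do not prove it verbatim. Besides excluding the case where $A_n^V$ vanishes identically, we make two changes.

* **Infinity.** Example 5.1 satisfies all the printed hypotheses and has no anti-Stokes curve, yet its zeros accumulate on a circle. We therefore require critical points to be isolated at infinity too. This is automatic for two colours, and the construction in [Mat23] also makes an assumption at infinity (Remark 3.1).
* **Triple points.** The printed formula cuts the arcs out by Stokes curves. Example 5.2 has arcs that end away from every Stokes curve. We describe the arcs by dominance instead.

**Outline of the article.** Section 2 derives the integral representation. Section 3 finds its asymptotics, and Section 4 proves the main result, Theorem 4.1. Section 5 contains the two examples. It also treats every $V$ that the first change excludes, at the price of enlarging the set of critical values (Theorem 5.3). Only that supplement uses the regularity theorem for periods.

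## 2 Edge-coloured graphs

Graphs may have loops and multiple edges, and automorphisms act on half-edges. A $k$-regular graph of Euler characteristic $-n$ has $N=2n/(k-2)$ vertices. Throughout, $n$ ranges over the values for which $N$ is an integer. Put $m=d-1$ and
$$I_N(\lambda)=\int_{S^m}V(\mathbf x,\lambda)^N\omega,\qquad \omega=\sum_i(-1)^{i-1}x_i\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_d .$$
The form $\omega$ is holomorphic on $\mathbb S$ and restricts to the volume form of the real sphere $S^m$. The following identity is [Wie26, Proposition 2.6]; we include the usual proof by Wick's formula.

**Proposition 2.1.** *The polynomial $A_n^V$ is a positive constant multiple of $I_N$.*

*Proof.* Let $\mathbf x$ be a standard Gaussian vector. Expand $\mathbb E[V^N]/N!$ as a sum over sequences $(\mathbf w_1,\dots,\mathbf w_N)$ of vertex degrees, with weights $\frac1{N!}\prod_v\Lambda_{\mathbf w_v}/\mathbf w_v!$. The moment $\mathbb E\prod_v\mathbf x^{\mathbf w_v}$ counts the colour-preserving perfect matchings of the half-edges. So we are summing over graphs in which the vertices are numbered, as are the half-edges of each colour at each vertex.

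A graph $G$ has $N!\prod_v\deg(v)!$ such numberings, and $\mathrm{Aut}(G)$ permutes them freely. Hence $\mathbb E[V^N]/N!=A_n^V$. In polar coordinates, $\mathbb E[V^N]=\mathbb E|\mathbf x|^{kN}\cdot I_N/\mathrm{vol}(S^m)$. ∎

If $k$ is odd then $N$ is even, and we replace $V$ by $V^2$ and $N$ by $N/2$. This changes neither the critical points with non-zero value nor the anti-Stokes curves. Thus $N$ always runs over all positive integers.

We assume from now on that $I_N\not\equiv0$ for infinitely many $N$. Otherwise every point is eventually a zero, as for $V=(x_1+\mathrm ix_2)^4$. The assumption holds for every non-zero $V$ with real coefficients.

## 3 Lefschetz thimble decomposition

In this section we find the asymptotics of $I_N$, uniformly near a given parameter $\lambda_0$. Step 1 deforms the sphere at $\lambda_0$. Step 2 moves the new contour with $\lambda$, and Step 3 shows that its contributions do not all cancel.

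Write $D_\lambda=\mathbb S\cap\{V=0\}$, $U_\lambda=\mathbb S\setminus D_\lambda$ and $F=\log V$. The assumptions of [Wie26], required for all but finitely many $\lambda$, are these.

* **(A1)** $F$ has finitely many critical points in $U_\lambda$.
* **(A2)** $D_\lambda$ is a simple normal crossing divisor.
* **(A3)** The critical points are non-degenerate.
* **(A4)** Their number is $(-1)^m\chi(U_\lambda)$.

By (A2), $\mathbb S$ has smooth projective compactifications $X$ for which $E=X\setminus U_\lambda$ is a simple normal crossing divisor. The form $dF$ is a holomorphic section of the bundle $\Omega^1_X(\log E)$. Where $E=\{z_1\cdots z_p=0\}$, this bundle has the frame $dz_1/z_1,\dots,dz_p/z_p,dz_{p+1},\dots,dz_m$. Sections of its dual are vector fields tangent to $E$. We impose (A1) on $X$:

* **(A1′)** For one such $X$, the section $dF$ has finitely many zeros.

By the logarithmic Poincaré–Hopf theorem, a holomorphic section of $\Omega^1_X(\log E)$ with finitely many zeros has exactly $(-1)^m\chi(U_\lambda)$ of them, counted with positive multiplicities (see [Huh13, §2.4]). So (A4) says that
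$$dF\text{ has no zero on }E.\tag{1}$$
This is our only use of (A4).

**Remark 3.1.** For $d=2$ the variety $X$ is a curve, so (A1′) is equivalent to (A1). In any dimension, (1) holds if $V$ has a zero or a pole along every component of $E$, because $dF$ then has non-zero residues. This is the condition under which [Mat23] constructs the thimbles used in [Wie26].

Choose a finite set $\Sigma\subset\mathbb C$ outside which the assumptions hold, the critical points are locally holomorphic algebraic functions of $\lambda$, and two critical values agree at a point only if they agree near it. Fix $\lambda_0\notin\Sigma$, and let $\beta_j(\lambda)\ne0$ be the distinct critical values of $V$ on $U_\lambda$ for $\lambda$ near $\lambda_0$.

### 3.1 Step 1: deforming the sphere

In this step $\lambda=\lambda_0$. Choose $\zeta$ with $|\zeta|=1$ and $\Re\zeta>0$ so that the spirals $\{\beta_je^{\zeta t}:t\in\mathbb R\}$ are pairwise disjoint. Only countably many $\zeta$ fail. Near each critical point $\sigma$ take holomorphic Morse coordinates, in which
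$$F=F(\sigma)-\zeta(y_1^2+\dots+y_m^2).\tag{2}$$
Give $\Omega^1_X(\log E)$ a Hermitian metric that is Euclidean in these coordinates. Let $\xi$ be $-\zeta$ times the vector field dual to $dF$. Then $dF(\xi)=-\zeta|dF|^2$, and near $\sigma$ the flow of $\xi$ is $\dot y=2\bar y$.

Since $X$ is compact and $\xi$ is tangent to $E$, the flow exists for all time and preserves $\mathbb S$ and $U_\lambda$. Along a trajectory in $U_\lambda$, the value of $V$ moves inwards on a spiral. By (1), $|dF|$ is bounded below away from the critical points. So in forward time a trajectory either tends to a critical point or has $|V|\to0$. In backward time the same holds with $|V|\to\infty$. No trajectory joins two critical points, since their values would be distinct and on the same spiral.

Consequently the points flowing into $\sigma$ form a copy $W_\sigma$ of $\mathbb R^m$ on which $|V|$ is proper. It is thus a closed submanifold of $\mathbb S$, given near $\sigma$ by $y\in\mathrm i\mathbb R^m$. Let $W=\bigsqcup_\sigma W_\sigma$.

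Fix $r,T>0$ with $|\beta_j|e^{-T\Re\zeta}<r<|\beta_j|$ for all $j$. The trajectories leaving $\sigma$, stopped when $V=V(\sigma)e^{-\zeta T}$, fill a closed ball $\Gamma_\sigma$, the *thimble*. Near $\sigma$ it is given by $y\in\mathbb R^m$. It meets $W$ only at $\sigma$, and there transversally.

By the Thom isomorphism, the thimbles generate $H_m(\mathbb S,\mathbb S\setminus W)$. Hence there are integers $c_\sigma$ and a compact chain $C$ in $\mathbb S\setminus W$ such that
$$S^m\quad\text{is homologous to}\quad\sum_\sigma c_\sigma\Gamma_\sigma+C.$$
The flow carries $C$ into $\{|V|<r\}$ in finite time, while $\partial C$ starts in this set and stays there. We may therefore assume that $C\subset\{|V|<r\}$.

### 3.2 Step 2: moving the parameter

The Taylor coefficients of $F-F(\sigma)$ are algebraic functions of $\lambda$, and Morse coordinates are obtained from them by completing squares. So we may take the coordinates (2) to be holomorphic in $\lambda$, with algebraic Taylor coefficients.

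For $\lambda$ near $\lambda_0$, take a small ball in $\{y\in\mathbb R^m\}$. Extend it along the vector field defined as in Step 1, with the same metric, until $V=V(\sigma)e^{-\zeta T}$. All this happens near the compact set $\Gamma_\sigma$. We thus obtain balls $\Gamma_\sigma(\lambda)$ that depend smoothly on $\lambda$ in a small disc $B\subset\mathbb C\setminus\Sigma$ centred at $\lambda_0$. Each is swept out by spheres $\gamma_\sigma(t,\lambda)$, $0<t\le T$, on which $V=V(\sigma)e^{-\zeta t}$.

Adding the traces of the moving boundaries to $C$ gives chains $C_\lambda$ of bounded area. After shrinking $B$, we have $|V|<r<|\beta_j(\lambda)|$ on $C_\lambda$ for all $\lambda\in B$. The form $V^N\omega$ is closed, so
$$I_N(\lambda)=\sum_j\beta_j(\lambda)^N\int_0^Te^{-N\zeta t}\psi_j(t,\lambda)\,dt+\int_{C_\lambda}V^N\omega,\tag{3}$$
where
$$\psi_j(t,\lambda)=\sum_{V(\sigma)=\beta_j}c_\sigma\int_{\gamma_\sigma(t,\lambda)}\frac{\omega}{dt}.$$
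The last term of (3) is $O(r^N)$, uniformly on $B$. Here $t$ is regarded as the holomorphic function $-\zeta^{-1}\log(V/\beta_j)$, and $\omega/dt$ is the Gelfand–Leray form on its fibres. The integral of this form over a continuous family of cycles in smooth fibres is analytic in $t$ [AGV88, Chapter 10].

Integrate the Taylor series of $\omega$ over the real ball $|y|^2\le t$ and differentiate in $t$. For small $t$ this gives a convergent series
$$\psi_j(t,\lambda)=\sum_{l\ge0}b_{jl}(\lambda)\,t^{m/2+l-1}$$
whose coefficients are holomorphic and algebraic.

If all $b_{jl}$ vanish identically, then so does $\psi_j$, by analyticity, and the $j$th term of (3) is absent. Otherwise take the least $l$ with $b_{jl}\not\equiv0$ and put $a_j=m/2+l$. Then $\psi_j=b_{jl}t^{a_j-1}+O(t^{a_j})$, so the $j$th term equals
$$N^{-a_j}\bigl(\alpha_j(\lambda)+O(1/N)\bigr)\beta_j(\lambda)^N,\qquad\alpha_j=\Gamma(a_j)\zeta^{-a_j}b_{jl},\tag{4}$$
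uniformly on a smaller disc.

### 3.3 Step 3: some term is present

Suppose that all $\psi_j$ vanish identically, and fix $\lambda\in B$. On the compactification belonging to $\lambda$, take a vector field as in Step 1. Rescale it away from the critical points so that its flow $\Phi_s$ multiplies $V$ by $e^{-\zeta s}$ on $\{|V|\le r\}$.

Under this flow the boundary of $C_\lambda$ sweeps out the continuations of the thimbles to $t>T$. These contribute nothing, because the analytic continuations of the $\psi_j$ vanish. Hence
$$I_N(\lambda)=\int_{\Phi_s(C_\lambda)}V^N\omega\qquad\text{for all }s\ge0.$$

In a Riemannian metric on the compact manifold $X$, the Lipschitz constants of $\Phi_{\pm s}$ grow at most exponentially in $s$. So the area of $\Phi_s(C_\lambda)$ grows at most exponentially, and its distance from the invariant set $X\setminus\mathbb S$ decays at most exponentially. As $\omega$ has poles of finite order on that set,
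$$|I_N(\lambda)|\le K r^Ne^{(K-N\Re\zeta)s}$$
with $K$ independent of $N$ and $s$. Letting $s\to\infty$ gives $I_N(\lambda)=0$ for all large $N$.

Thus every $\lambda\in B$ is a zero of some non-zero polynomial $I_N$. This is impossible, since $B$ is uncountable.

Among the terms present in (3), let $J$ index those for which $|\beta_j(\lambda_0)|$ is largest. On a smaller disc, the other terms and the remainder are exponentially smaller than each $|\beta_j|^N$ with $j\in J$. Together with (4), this proves the following.

**Theorem 3.2.** *Assume (A1′) and (A2)–(A4). Each $\lambda_0\notin\Sigma$ has a disc $B$ around it and a non-empty set $J$ of indices, with all $|\beta_j(\lambda_0)|$ equal for $j\in J$, such that*
$$I_N(\lambda)=\sum_{j\in J}N^{-a_j}\bigl(\alpha_j(\lambda)+o(1)\bigr)\beta_j(\lambda)^N\tag{5}$$
*uniformly on $B$. The $a_j$ are real, and the $\alpha_j$ are holomorphic algebraic functions, none identically zero.*

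## 4 Accumulation of zeros

Write $\mathcal V(f)$ for the zero set of $f$. A point lies in $\liminf\mathcal V(A_n^V)$ if each of its neighbourhoods contains a zero for all large $n$. It lies in $\limsup\mathcal V(A_n^V)$ if each contains a zero for infinitely many $n$.

An index $j\in J$ in (5) is *dominant* at $\lambda\in B$ if it maximises $|\beta_j(\lambda)|$ over $J$. As in [Sok04, Wie26], we exclude degenerate dominance among the terms that occur.

* **(B1)** In none of the expansions (5) are two distinct indices both dominant on a non-empty open set.

Two such values would have a constant ratio of modulus one. Let $\mathcal C\subset\mathbb C\setminus\Sigma$ be the set of points at which at least two indices are dominant. The proof below shows that this does not depend on the disc used.

**Theorem 4.1 (Main result).** *Let $V$ satisfy (A1′) and (A2)–(A4) for generic $\lambda$, and assume (B1). Then*
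$$\liminf\mathcal V(A_n^V)=\limsup\mathcal V(A_n^V)=\mathcal P\cup\overline{\mathcal C},$$
*where $\mathcal P$ is a finite set of isolated points. The set $\overline{\mathcal C}$ is the closure of a finite union of semialgebraic arcs, each lying on a one-dimensional anti-Stokes curve $\{\Re F(\sigma)=\Re F(\sigma')\}$. Near a point with exactly two dominant indices, $\mathcal C$ is the whole anti-Stokes curve of that pair.*

**Remark 4.2.** In [Wie26], the anti-Stokes curve of a pair is cut along the Stokes curve $\arg\beta_i=\arg\beta_j$ of the same pair. These curves meet only where $\beta_i=\beta_j$, hence only in $\Sigma$. On $\mathbb C\setminus\Sigma$, the printed formula thus says that arcs never end. Theorem 4.1 proves this at points with two dominant indices. Example 5.2 shows that it fails for three.

**Example 4.3.** The running example of [Wie26] is $V=(x_1^4+6\lambda x_1^2x_2^2+\lambda^2x_2^4)/24$. For generic $\lambda$ it has poles at both ends of $\mathbb S\cong\mathbb C^*$ and eight non-degenerate critical points. Up to the factor $1/24$, their values are $1$, $\lambda^2$ and $-8\lambda^2/(\lambda^2-6\lambda+1)$. No two of these have a constant ratio, so the theorem applies.

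The following lemma produces the zeros.

**Lemma 4.4.** *Let $u$ be a continuous real function on a disc, and suppose that $\frac1N\log|I_N|\to u$ on a dense subset. If $u$ is not harmonic in any neighbourhood of $\lambda_0$, then $\lambda_0\in\liminf\mathcal V(I_N)$.*

*Proof.* Otherwise some disc around $\lambda_0$ is free of zeros for infinitely many $N$. For these $N$, the functions $\frac1N\log|I_N|$ are harmonic there. They are uniformly bounded above, since $|I_N|\le\mathrm{vol}(S^m)\max_{S^m}|V|^N$. By Harnack's theorem, a subsequence converges locally uniformly to a harmonic function. This limit equals $u$ on a dense set, and hence everywhere on that disc, a contradiction. ∎

*Proof of Theorem 4.1.* By Proposition 2.1 we may replace $A_n^V$ by $I_N$.

*Zeros accumulate on $\mathcal C$.* On each disc $B$ put
$$u=\max_{j\in J}\log|\beta_j|.$$
By (B1), at the points of a dense open subset of $B$ a single index $j$ is dominant and $\alpha_j\ne0$. There (5) gives $\frac1N\log|I_N|\to u$. So these functions agree on overlaps and define a continuous function $u$ on $\mathbb C\setminus\Sigma$.

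If one index is dominant at $\lambda$, then $u$ is harmonic near $\lambda$. Conversely, suppose that $u$ is harmonic near $\lambda$. For each $j$ dominant at $\lambda$, the harmonic function $u-\log|\beta_j|\ge0$ vanishes at $\lambda$, and hence near it. By (B1) there is only one such $j$.

So $\mathcal C$ is exactly the set where $u$ fails to be harmonic. In particular it is well defined and closed in $\mathbb C\setminus\Sigma$. Lemma 4.4 gives $\overline{\mathcal C}\subset\liminf\mathcal V(I_N)$.

*The shape of $\mathcal C$.* The number of distinct moduli among all the critical values is a semialgebraic function of $\lambda$. Partition $\mathbb C\setminus\Sigma$ into finitely many connected semialgebraic cells on which this number is constant.

Moduli that differ at a point also differ nearby. Since their number is constant on a cell, moduli that agree at a point must continue to agree along its cell. So if $|J|\ge2$ at $\lambda_0$, then all nearby points of its cell lie in $\mathcal C$. Therefore $\mathcal C$ is a union of cells.

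By (B1), none of these cells is two-dimensional, and at each point of $\mathcal C$ some dominant pair has $|\beta_i|\not\equiv|\beta_j|$. Each arc therefore lies on a one-dimensional anti-Stokes curve. There are no isolated points, because a continuous function that is harmonic off a point is harmonic. If $J=\{i,j\}$, then $\mathcal C\cap B=\{|\beta_i|=|\beta_j|\}$ by definition.

*The remaining points.* The open set $\Omega=\mathbb C\setminus(\Sigma\cup\mathcal C)$ is semialgebraic, so it has finitely many components. Near each of its points, (5) has a single term:
$$N^aI_N/\beta^N\to\alpha\not\equiv0\quad\text{uniformly}.\tag{6}$$
This determines $\beta$, $a$ and $\alpha$, so they glue on each component. There $\beta$ has no zeros, and the algebraic function $\alpha$ has finitely many.

Let $\lambda_*\notin\overline{\mathcal C}$, possibly in $\Sigma$. Every small circle around $\lambda_*$ lies in $\Omega$ and avoids the zeros of $\alpha$. Let $p$ and $p'$ be the winding numbers of $\beta$ and $\alpha$ along it. They do not depend on the radius. By (6) and the argument principle, $I_N$ has exactly $Np+p'$ zeros inside the circle for large $N$.

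If $p=p'=0$, then $\lambda_*\notin\limsup\mathcal V(I_N)$. Otherwise $Np+p'>0$ for all large $N$, and $\lambda_*\in\liminf\mathcal V(I_N)$. The second case requires $\lambda_*\in\Sigma$ or $\alpha(\lambda_*)=0$, so it occurs at only finitely many points. These form $\mathcal P$. ∎

## 5 Critical values at infinity and triple points

We first show that both amendments are needed. Write $q=x_1^2+\dots+x_d^2$.

**Example 5.1 (a value at infinity).** Let $d=5$, $a_\pm=x_1\pm\mathrm ix_2$ and $b_\pm=x_3\pm\mathrm ix_4$, so that $q=a_+a_-+b_+b_-+x_5^2$. Take
$$V=q\,\bigl(q+(\lambda-1)x_5^2+a_+b_+\bigr),\qquad\lambda\ne0,1.$$
On $\mathbb S$ we have $V=1+(\lambda-1)x_5^2+a_+b_+$. The Lagrange equations, with multiplier $\kappa$, are
$$\kappa a_+=\kappa b_+=0,\qquad b_+=\kappa a_-,\qquad a_+=\kappa b_-,\qquad(\lambda-1)x_5=\kappa x_5.$$
If $\kappa=0$, they force $q=0$. So the only critical points are $\pm e_5$. Near them $V=\lambda-(\lambda-1)(a_+a_-+b_+b_-)+a_+b_+$, so they are non-degenerate. Zero is a regular value, so $D_\lambda$ is smooth.

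The $\mathbb C^*$-action $(a_\pm,b_\pm)\mapsto(s^{\pm1}a_\pm,s^{\mp1}b_\pm)$ preserves $U_\lambda$ and fixes only $\pm e_5$. Hence $\chi(U_\lambda)=2$, and (A1)–(A4) hold. The only critical value is $\lambda$. So the dominance condition of [Wie26] holds trivially, there is no anti-Stokes curve, and the printed theorem predicts a finite limit set.

Rotating the real $(x_1,x_2)$-plane shows that terms containing $a_+b_+$ integrate to zero. The remaining integral is a constant times $\int_0^1(1-x^2)(1-x^2+\lambda x^2)^Ndx$. Evaluating the beta integrals gives
$$I_N=\mathrm{const}\cdot\frac{N!}{\Gamma(N+5/2)}\,P_N,\qquad P_N=\sum_{j=0}^N(N+1-j)h_j\lambda^j,\qquad h_j=4^{-j}\binom{2j}j .$$
For $|\lambda|<1$ we have $P_N/(N+1)\to(1-\lambda)^{-1/2}$. For $|\lambda|>1$ we have $P_N/(h_N\lambda^N)\to(1-1/\lambda)^{-2}$. So $\frac1N\log|I_N|\to\max(0,\log|\lambda|)$ off the unit circle. By Lemma 4.4, zeros accumulate on the whole circle.

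**Example 5.2 (a triple point).** Let $d=3$, $(\beta_1,\beta_2,\beta_3)=(1,\lambda,\lambda-1)$ and $V=q\sum_i\beta_ix_i^2$, with $\lambda\ne0,1,2$. The critical points $\pm e_i$ are non-degenerate, with values $\beta_i$. In the projective closure of $\mathbb S$, the smooth curve $D_\lambda$ meets the curve at infinity transversally, and $V$ has a pole along the latter. So all our assumptions hold.

The Gaussian integral of $\exp(\frac t2\sum_i\beta_ix_i^2)$ gives
$$\sum_N\frac{\Gamma(N+3/2)}{\Gamma(3/2)\,N!}\,\frac{I_N}{4\pi}\,t^N=\prod_i(1-\beta_it)^{-1/2}.$$
Comparing radii of convergence yields $u=\max_i\log|\beta_i|$. Thus $\mathcal C$ meets the anti-Stokes curve $|\lambda|=1$ in the arc $0<|\arg\lambda|\le\pi/3$. At its end point $e^{\mathrm i\pi/3}$, the three critical values have arguments $0$, $\pi/3$ and $2\pi/3$. No Stokes curve passes through that point.

Finally we treat arbitrary $V$, including Example 5.1. The critical values are now replaced by the singularities of
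$$G(z,\lambda)=\sum_{N\ge0}I_N(\lambda)z^{-N-1}=\int_{S^m}\frac\omega{z-V}\qquad(|z|\text{ large}).$$

This function is a period of an algebraic family. The regularity and monodromy theorems [Nil65, Del70, Kat70] therefore provide a squarefree polynomial $\Delta(z,\lambda)$, divisible by $z$, with the following properties.

1. $G$ continues analytically along every path in $\{\Delta\ne0\}$.
2. Suppose that a meromorphic germ $(s,t)\mapsto(z,\lambda)$ sends $\{st\ne0\}$ holomorphically into $\{\Delta\ne0\}$. Then each branch of $G$ is a finite sum of terms $s^at^b(\log s)^e(\log t)^fh(s,t)$, with $a,b\in\mathbb Q$, $e,f\in\mathbb Z_{\ge0}$ and $h$ holomorphic. If this already holds for $\{t\ne0\}$, one can take $a=e=0$.

**Theorem 5.3.** *Let the $\beta_j(\lambda)$ be the non-zero roots of $\Delta(\cdot,\lambda)$. Without any of (A1)–(A4), the expansion (5) holds with an extra power of $\log N$ in each term and with holomorphic $\alpha_j\not\equiv0$. Under (B1), the conclusion of Theorem 4.1 holds for the curves $|\beta_i|=|\beta_j|$.*

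*Proof.* The expansion comes from singularity analysis, as in [Gar10]. Let $\Sigma$ consist of the zeros of the leading coefficient and the discriminant of $\Delta$ in $z$. For $\lambda_0\notin\Sigma$, let $\rho$ be the infimum of all $\rho'$ such that $G$ extends holomorphically to $\{|z|>\rho'\}\times B$ for some disc $B\ni\lambda_0$.

If $\rho=0$, then $G$ is single-valued around $z=0$, so it has at most a pole there by property 2. Then $I_N\equiv0$ for large $N$, which we excluded. So $\rho>0$. By minimality, $G$ is singular at a non-empty set of points $\beta_j(\lambda_0)$, $j\in J$, of modulus $\rho$.

For $\lambda$ near $\lambda_0$, deform the contour in $I_N=\frac1{2\pi\mathrm i}\oint z^NG\,dz$ into a circle of radius slightly below $\rho$, with a Hankel loop around each of these $\beta_j(\lambda)$. In the coordinate $z=\beta_je^t$, the function $zG$ is a series in terms $h_{bf}(\lambda)t^b(\log t)^f$. Those with $f=0$ and $b\in\mathbb Z_{\ge0}$ contribute nothing. Among the others with $h_{bf}\not\equiv0$, take the least $b$ and then the largest $f$. Hankel's formula reads
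$$\frac1{2\pi\mathrm i}\int e^{Nt}t^b(\log t)^f\,dt=\partial_b^f\frac{N^{-b-1}}{\Gamma(-b)}.$$
The right-hand side is asymptotic to a non-zero multiple of $N^{-b-1}$ times a power of $\log N$. The remaining terms are uniformly smaller, as one sees on a loop passing at distance $1/N$ from $t=0$. This gives the expansion, with $\alpha_j$ a multiple of $h_{bf}$.

The logarithms do not affect the proof of Theorem 4.1. That proof used algebraicity of $\alpha$ only to show that it has finitely many zeros on each component of $\Omega$. These zeros cannot accumulate at any $\lambda_0\notin\Sigma$, because near $\lambda_0$ the function $\alpha$ is locally one of the finitely many $\alpha_j$.

Near $\lambda_*\in\Sigma\cup\{\infty\}$, put $\lambda=\lambda_*+s^p$ or $\lambda=s^{-p}$, with $p$ chosen so that all roots are meromorphic in $s$. Cover the part of $\Omega$ near $\lambda_*$ by finitely many connected open semialgebraic sets on which $\arg s$ is bounded. On each of them, property 2 applies to $z=\beta e^{s^\ell t}$ for large $\ell$.

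Comparing leading singular terms in $t$ shows that $\alpha$ is a finite sum of terms $s^a(\log s)^eh(s)$. As $\alpha\not\equiv0$, it is asymptotic to a non-zero multiple of some $s^a(\log s)^e$. So it has no zeros for small $s\ne0$. By compactness of the Riemann sphere, $\alpha$ has finitely many zeros. ∎
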